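# Gerstenhaber homology and the Hodge decomposition by dimension shifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richter and Ziegenhagen identified the Hodge summands of higher order Hochschild homology with derived Gerstenhaber indecomposables, and with the homology of exterior and symmetric powers of derived Kähler differentials. We give a short proof using only classical homological algebra. Its main step is an exact sequence whose middle terms are acyclic for degree reasons. The proof uses no $E_n$-operads, formality, operadic Koszul duality or model categories. A separate last section gives a short derivation of their resolution spectral sequence, and deduces its collapse for commutative algebras without formality.

## 1. The theorem and earlier proofs

Let $A$ be an augmented commutative $\mathbb Q$-algebra with augmentation ideal $\bar A$. For $n\ge1$, regard $A$ as an $n$-Gerstenhaber algebra concentrated in degree $0$, with zero bracket. Let $Q=Q_{nG}$ be the functor of Gerstenhaber indecomposables. Its derived functors $\mathbb L_mQ$ carry an internal grading. For a simplicial resolution $P\to A$ by polynomial algebras, put
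$$L=\Omega^1_{P|\mathbb Q}\otimes_P\mathbb Q .$$

Pirashvili [P, Proposition 5.2] decomposed Hochschild homology of order $d$. For $N\ge1$,
$$
HH^{[d]}_N(A;\mathbb Q)\cong\bigoplus_{i+d\ell=N,\ \ell\ge1}
\begin{cases}
HH^{(\ell)}_{i+\ell}(A;\mathbb Q),& d\text{ odd},\\
\operatorname{Tor}^\Gamma_i(\theta^\ell,\mathcal L(A;\mathbb Q)),& d\text{ even}.
\end{cases}\tag{1}
$$
The summands are defined in §§4–5. Richter and Ziegenhagen [RZ, Theorems 9.1 and 9.5] identified them as follows.

**Theorem A.** *For every augmented commutative $\mathbb Q$-algebra $A$, all $n,\ell\ge1$ and all $m\ge0$, there are isomorphisms, natural in $A$,*
$$
\begin{aligned}
HH^{(\ell)}_{m+1}(A;\mathbb Q)&\cong(\mathbb L_mQ_{nG}\bar A)_{n(\ell-1)}\cong H_{m-\ell+1}(\Lambda^\ell L)&&(n\text{ even}),\\
\operatorname{Tor}^\Gamma_{m-\ell+1}(\theta^\ell,\mathcal L(A;\mathbb Q))&\cong(\mathbb L_mQ_{nG}\bar A)_{n(\ell-1)}\cong H_{m-\ell+1}(\operatorname{Sym}^\ell L)&&(n\text{ odd}).
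\end{aligned}
$$

### Earlier proofs

In [RZ], the left-hand isomorphisms are deduced from:

- a resolution spectral sequence for $E_{n+1}$-homology;
- its collapse, obtained from formality of the little cubes operad;
- the identification of $E_{n+1}$-homology with higher Hochschild homology [F3, LR];
- the decomposition (1), a periodicity lemma in $n$, and an induction matching the summands.

The right-hand isomorphisms are reduced there, by a double complex and an auxiliary resolution, to derived Lie indecomposables. These are computed by a graded version of a theorem of Quillen, which uses a simplicial Künneth spectral sequence.

The other route I know is Koszul duality for the Gerstenhaber operad [GJ, G, F1]. It computes Gerstenhaber homology by the Chevalley–Eilenberg complex of the Harrison complex. For zero bracket this is a graded symmetric algebra; see Calaque and Willwacher [CW, Theorem 2] for the cohomological version. To obtain the right-hand isomorphisms this way, one needs Koszulness of the operad, the comparison of operadic homology with simplicial derived functors, and the comparison of Harrison with André–Quillen homology. The groups $\operatorname{Tor}^\Gamma$ then still need a separate argument.

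### What is new

The contribution is the proof in §§2–5, which treats one summand at a time. The key step is the finite exact sequence (3). It joins the indecomposables directly to the $\ell$-th exterior or symmetric power, so the right-hand isomorphisms come from $\ell-1$ connecting homomorphisms. The Tor groups are read off from an explicit projective resolution.

None of the results listed above is used, not even (1). Beyond the definitions and elementary homological algebra, the inputs are two textbook resolutions: the Koszul resolution over a polynomial ring and the Chevalley–Eilenberg resolution over an enveloping algebra.

Several ideas are borrowed. Lemma 1 is the comparison argument of Barr and Beck [BB]. Applying Chevalley–Eilenberg chains to commutative indecomposables is suggested by the Koszul complexes above. The projective $\Gamma$-modules in §4 are Pirashvili's, and that section is close to his treatment of smooth algebras [P]. The result of §5 is classical [L, 4.5.13]. These steps are all proved below.

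## 2. Resolutions

In §§2–5, algebras are augmented, graded commutative and non-negatively graded over $\mathbb Q$. Write
$$JR=\bar R/\bar R^2,$$
so that $L=JP$. Let $S(V)$ be the free algebra on a graded vector space $V$, and put $\mathsf SR=S(\bar R)$.

Functors are applied to simplicial objects degreewise, and $H_*$ is the homology of the associated complex. A *resolution* $R_\bullet\to A$ is an augmented simplicial algebra whose map to $A$ is a quasi-isomorphism. From now on $P$ is the standard resolution $P_p=\mathsf S^{p+1}A$.

By the Dold–Kan correspondence, a quasi-isomorphism of simplicial graded vector spaces is a simplicial homotopy equivalence. Every functor preserves simplicial homotopies. Hence:

> **(H)** If $R_\bullet\to A$ is a resolution and $F$ is any functor from graded vector spaces to vector spaces, then $F(\bar R_\bullet)\to F(\bar A)$ is a quasi-isomorphism.

**Lemma 1.** *Let $R_\bullet\to A$ be a resolution in which every $R_q$ is a free algebra. For any functor $F$ from algebras to vector spaces, there is a natural isomorphism $H_*F(R_\bullet)\cong H_*F(P)$.*

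*Proof.* Consider the double complex $D_{p,q}=F(\mathsf S^{p+1}R_q)$ with its two augmentations
$$F(R_\bullet)\longleftarrow\operatorname{Tot}D\longrightarrow F(P).$$
The right map is a quasi-isomorphism for each fixed $p$, by (H).

For fixed $q$, write $R_q=S(V)$. The inclusion $V\subset\bar R_q$ induces an algebra map $s\colon R_q\to\mathsf SR_q$. The maps $F(\mathsf S^{p+1}s)$, $p\ge-1$, are extra degeneracies for $D_{\bullet,q}\to F(R_q)$. So the left map is a quasi-isomorphism for each fixed $q$.

Since $D$ lies in the first quadrant, both maps are quasi-isomorphisms. ∎

In particular, the right-hand groups in Theorem A do not depend on the polynomial resolution chosen.

## 3. Gerstenhaber homology

An $n$-Gerstenhaber algebra is an algebra $R$ with a bracket of degree $n$, taking values in $\bar R$, which is a graded derivation in each variable and makes $\Sigma^n\bar R$ a graded Lie algebra. Here $\Sigma^n$ raises degrees by $n$. The free one on $V$ is $S(\Sigma^{-n}\operatorname{Lie}(\Sigma^nV))$.

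By the derivation rule, $\bar R^2$ is a Lie ideal of $\bar R$. So
$$\mathfrak g(R)=\Sigma^nJR$$
is a graded Lie algebra. Its abelianization is $\Sigma^nQR$, where $QR=\bar R/(\bar R^2+[\bar R,\bar R])$. If $R$ is the free Gerstenhaber algebra on $V$, then $\mathfrak g(R)$ is the free Lie algebra on $\Sigma^nV$.

Let $\mathsf GR$ be the free Gerstenhaber algebra on $\bar R$, and let $X_p=\mathsf G^{p+1}A$ be the standard Gerstenhaber resolution of $A$. By definition,
$$\mathbb L_mQ\bar A=H_m(QX).$$
Each $X_p$ is also free as a graded commutative algebra, so Lemma 1 applies to $X$.

Write $\bigwedge^j$ for the graded exterior power, in which $x\wedge y=-(-1)^{|x||y|}y\wedge x$. For a positively graded Lie algebra $\mathfrak g$, the Chevalley–Eilenberg complex $\bigwedge^*\mathfrak g$ computes $\operatorname{Tor}^{U\mathfrak g}_*(\mathbb Q,\mathbb Q)$ [FHT, §22(b)]. Its differential is natural, preserves internal degree, and on $\bigwedge^2\mathfrak g$ is the bracket up to sign.

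If $\mathfrak g$ is free on $W$, then $U\mathfrak g$ is the tensor algebra $TW$. The free resolution $0\to TW\otimes W\to TW\to\mathbb Q\to0$ shows that $\operatorname{Tor}_j=0$ for $j\ge2$. So for free $\mathfrak g$ the sequence
$$
\cdots\to{\textstyle\bigwedge^3}\mathfrak g\to{\textstyle\bigwedge^2}\mathfrak g\to\mathfrak g\to\mathfrak g/[\mathfrak g,\mathfrak g]\to0\tag{2}
$$
is exact.

**Proposition 2.** *The group $(\mathbb L_mQ\bar A)_{n(\ell-1)}$ is naturally isomorphic to $H_{m-\ell+1}(\Lambda^\ell L)$ for $n$ even, and to $H_{m-\ell+1}(\operatorname{Sym}^\ell L)$ for $n$ odd.*

*Proof.* Fix $\ell$. For an algebra $R$, let $F_j(R)$ be the part of $\bigwedge^j(\Sigma^nJR)$ in internal degree $n\ell$. This functor does not involve any bracket. It vanishes for $j>\ell$, since $\Sigma^nJR$ lies in degrees $\ge n$.

Apply (2) to the free Lie algebras $\mathfrak g(X_p)$ and take internal degree $n\ell$. This gives an exact sequence of simplicial vector spaces
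$$
0\to F_\ell(X)\to F_{\ell-1}(X)\to\cdots\to F_1(X)\to(QX)_{n(\ell-1)}\to0.\tag{3}
$$

By Lemma 1, $H_*F_j(X)\cong H_*F_j(P)$. But $P$ lies in internal degree $0$, so $\bigwedge^j(\Sigma^nJP)$ lies in internal degree $nj$. Therefore $F_j(P)=0$ for $j<\ell$, and the $\ell-1$ middle terms of (3) are acyclic.

Split (3) into short exact sequences. Their connecting homomorphisms are isomorphisms, and give
$$
H_m(QX)_{n(\ell-1)}\cong H_{m-\ell+1}F_\ell(X)\cong H_{m-\ell+1}F_\ell(P).
$$
By the sign rule, $F_\ell(P)$ is $\Lambda^\ell L$ for $n$ even and $\operatorname{Sym}^\ell L$ for $n$ odd. ∎

## 4. The summands of even order

In this section and the next, all algebras lie in degree $0$.

Let $\Gamma$ be the category of the sets $[r]=\{0,\dots,r\}$, pointed at $0$. The Loday functor $\mathcal L(A)=\mathcal L(A;\mathbb Q)$ sends $[r]$ to $A^{\otimes r}$. For $f\colon[r]\to[s]$,
$$
f_*(a_1\otimes\dots\otimes a_r)=\varepsilon(b_0)\,b_1\otimes\dots\otimes b_s,\qquad b_j=\prod_{f(i)=j}a_i ,
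$$
where $\varepsilon$ is the augmentation.

The contravariant functor $\theta^\ell$ sends $[r]$ to the homology of $(S^2)^r$ in degree $2\ell$. Explicitly, $\theta^\ell[r]$ has a basis $u_T$ indexed by the $\ell$-element subsets $T\subset\{1,\dots,r\}$. The element $f^*u_T$ is the sum of the $u_U$ over the subsets $U$ that $f$ maps bijectively onto $T$.

The space $\theta^\ell\otimes_\Gamma\mathcal L(A)$ is the quotient of $\bigoplus_r\theta^\ell[r]\otimes A^{\otimes r}$ by the relations $f^*u\otimes a=u\otimes f_*a$. The groups $\operatorname{Tor}^\Gamma_*$ are the derived functors of $\otimes_\Gamma$.

**Proposition 3.** *There is a natural isomorphism $\operatorname{Tor}^\Gamma_i(\theta^\ell,\mathcal L(A))\cong H_i(\operatorname{Sym}^\ell L)$.*

*Proof.* **Step 1: $\mathcal L(P)\to\mathcal L(A)$ is a projective resolution.** It is a resolution by (H), applied at each $[r]$.

Put $M[r]=\mathbb Q\{[r]\}/\mathbb Q\{0\}$. The section $i\mapsto(i)-(0)$ makes $M$ a retract of $\mathbb Q\Gamma([1],-)$. Hence $M^{\otimes j}$ is a retract of
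$$\mathbb Q\Gamma([1],-)^{\otimes j}=\mathbb Q\Gamma([j],-),$$
which is projective by Yoneda's lemma. For a polynomial algebra,
$$\mathcal L(S(V))=\bigoplus_{j\ge0}\operatorname{Sym}^j(V\otimes M).$$
By symmetrization this is a retract of $\bigoplus_jV^{\otimes j}\otimes M^{\otimes j}$, so it is projective.

**Step 2: $\theta^\ell\otimes_\Gamma\mathcal L(R)\cong\operatorname{Sym}^\ell JR$, naturally in $R$.** Let $\delta a\in JR$ be the class of $a-\varepsilon(a)$. Define
$$
\varphi(u_T\otimes a_1\otimes\dots\otimes a_r)=\prod_{i\notin T}\varepsilon(a_i)\prod_{i\in T}\delta a_i .
$$
Expand $\varphi(u_T\otimes f_*a)$ by the Leibniz rule $\delta(ab)=\varepsilon(a)\delta b+\varepsilon(b)\delta a$. There is one term for each choice of an element in every fibre of $f$ over $T$, and the sum is $\varphi(f^*u_T\otimes a)$. So $\varphi$ is well defined.

Let $\langle a_1,\dots,a_\ell\rangle$ denote the class of $u_{\{1,\dots,\ell\}}\otimes a_1\otimes\dots\otimes a_\ell$. It is multilinear and symmetric. For $T=\{i_1,\dots,i_\ell\}$, the map $[r]\to[\ell]$ sending $i_j$ to $j$ and everything else to $0$ gives the relation
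$$
u_T\otimes a_1\otimes\dots\otimes a_r=\prod_{i\notin T}\varepsilon(a_i)\,\langle a_{i_1},\dots,a_{i_\ell}\rangle.\tag{4}
$$
A symbol with an entry $1$ vanishes, because its tensor comes from $[\ell-1]$ and $\theta^\ell[\ell-1]=0$. Hence the symbols with all entries in $\bar R$ span.

Such a symbol also vanishes if one entry is $bc$ with $b,c\in\bar R$. Indeed, its tensor is then the image of a tensor in $\bar R^{\otimes(\ell+1)}$, and for that tensor (4) is zero for every $T$.

Thus $\delta a_1\cdots\delta a_\ell\mapsto\langle a_1,\dots,a_\ell\rangle$, for $a_i\in\bar R$, is a well-defined surjection from $\operatorname{Sym}^\ell JR$. It has $\varphi$ as a left inverse, so it is an isomorphism.

The two steps give
$$\operatorname{Tor}^\Gamma_i(\theta^\ell,\mathcal L(A))=H_i(\theta^\ell\otimes_\Gamma\mathcal L(P))\cong H_i(\operatorname{Sym}^\ell L).\qquad∎$$

## 5. The summands of odd order

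The normalized Hochschild complex with coefficients in $\mathbb Q$ is the bar complex $C_r(R)=\bar R^{\otimes r}$. It computes $\operatorname{Tor}^R_*(\mathbb Q,\mathbb Q)$. The orthogonal Eulerian idempotents $e^{(\ell)}_r\in\mathbb Q[\Sigma_r]$ split it into subcomplexes $C^{(\ell)}(R)$, whose homology is by definition $HH^{(\ell)}_*(R;\mathbb Q)$. The top idempotent $e_r^{(r)}$ is antisymmetrization [L, §4.5].

**Proposition 4.** *There is a natural isomorphism $HH^{(\ell)}_{i+\ell}(A;\mathbb Q)\cong H_i(\Lambda^\ell L)$.*

*Proof.* The projection $\rho\colon\bar R^{\otimes r}\to\Lambda^rJR$ kills boundaries and satisfies $\rho e_r^{(r)}=\rho$. It is therefore a direct sum of chain maps
$$C^{(\ell)}(R)\to(\Lambda^\ell JR)[\ell],$$
where the target is placed in homological degree $\ell$.

For $R=S(V)$, the map $\rho$ is onto in homology, since antisymmetrized tensors of elements of $V$ are cycles. If $V$ is finite dimensional, the Koszul resolution gives $\dim\operatorname{Tor}_r^{S(V)}(\mathbb Q,\mathbb Q)=\dim\Lambda^rV$. So $\rho$ is a quasi-isomorphism for such $V$, and hence for all $V$ by filtered colimits.

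Now consider
$$C^{(\ell)}(A)\longleftarrow\operatorname{Tot}C^{(\ell)}(P)\xrightarrow{\ \rho\ }(\Lambda^\ell L)[\ell].$$
The left map is a quasi-isomorphism in each bar degree, by (H). The right map is one in each simplicial degree. So both are quasi-isomorphisms. ∎

**Proof of Theorem A.** Combine Proposition 2 with Propositions 3 and 4 for $i=m-\ell+1$. ∎

The proof works unchanged over any field of characteristic zero.

## 6. The resolution spectral sequence

Theorem A is now proved without the spectral sequence of [RZ, Theorems 3.9 and 4.3]. For completeness we derive that too. The skeletal filtration is the standard one, as in [RZ]. The simplification is in characteristic two, where a regrading argument replaces their realization of graded modules by based spaces and covers all gradings at once.

Let the ground field be $\mathbb Q$ with $n\ge1$, or $\mathbb F_2$ with $n=1$. Let $G$ be the free non-unital $n$-Gerstenhaber algebra monad on $\mathbb Z$-graded vector spaces. Over $\mathbb F_2$ we use restricted algebras. These have an additional operation $\xi$, with $|\xi a|=2|a|+1$, satisfying
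$$
\xi(a+b)=\xi a+\xi b+[a,b],\qquad[\xi a,b]=[a,[a,b]],\qquad\xi(ab)=a^2\xi b+b^2\xi a+ab[a,b].
$$
In that case $Q$ also kills the values of $\xi$.

Let $\mathcal E$ be a $\Sigma$-cofibrant chain model of the little cubes operad $\mathcal C_{n+1}$, with $\mathcal E(0)=0$. The homology of an $\mathcal E$-algebra $R$ is
$$H_*^{E_{n+1}}(R)=H_*\operatorname{Tot}Q_{\mathcal E}(\mathcal E^{\bullet+1}R),$$
where the indecomposables functor $Q_{\mathcal E}$ satisfies $Q_{\mathcal E}(\mathcal EC)=C$ [F2, Chapter 13].

We use two computations of Cohen [C], on which [RZ] also relies:

1. In positive arities, $H_*(\mathcal C_{n+1};\mathbb Q)$ is the $n$-Gerstenhaber operad.
2. For a set $B$, the mod $2$ homology of $\coprod_{r\ge1}\mathcal C_2(r)\times_{\Sigma_r}B^r$ is the free non-unital restricted Gerstenhaber algebra on $B$, placed in degree $0$.

**Theorem B.** *For every $\mathcal E$-algebra $R$ in $\mathbb Z$-graded complexes there is a natural convergent spectral sequence*
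$$E^2_{p,q}=(\mathbb L_pQ(H_*R))_q\ \Longrightarrow\ H^{E_{n+1}}_{p+q}(R).$$

*Proof.* We first show that $H_*(\mathcal EV)$ is the free $G$-algebra on $V$ when $V$ has zero differential. Quasi-isomorphic $\Sigma$-cofibrant operads give the same monad $H_*\mathcal E(-)$, so for this step we may use singular chains.

Over $\mathbb Q$, the claim follows from Cohen's first computation, the Künneth formula and exactness of $\Sigma_r$-coinvariants.

Over $\mathbb F_2$, choose a homogeneous basis $B$ of $V$. If $B$ lies in degree $0$, the claim is Cohen's second computation. There are no signs, so changing the degrees of the elements of $B$ changes neither the differential of $\mathcal EV$ nor its operations. Likewise it only regrades $GV$, with $\xi$ extended to inhomogeneous elements by its addition rule. This proves the claim for every $V$.

A choice of representing cycles gives an algebra map $\mathcal E(H_*R)\to R$ that is onto in homology. Hence the operations on $H_*R$ satisfy the identities of a $G$-algebra. Every complex $C$ is quasi-isomorphic to its homology, and $\mathcal E$ preserves quasi-isomorphisms. So the canonical $G$-algebra map $G(H_*C)\to H_*(\mathcal EC)$ is an isomorphism. By freeness it respects units and action maps. Therefore
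$$H_*(\mathcal E^{\bullet+1}R)\cong G^{\bullet+1}(H_*R)$$
as simplicial $G$-algebras.

The natural map $QH_*R'\to H_*Q_{\mathcal E}R'$ is an isomorphism for $R'=\mathcal EC$, both sides being $H_*C$. Filtering the total complex by simplicial degree thus gives
$$(E^1,d^1)=Q(G^{\bullet+1}H_*R),$$
whose homology is the stated $E^2$-term. The filtration is exhaustive and bounded below, so the spectral sequence converges. ∎

In [RZ] the following collapse is an input to Theorem A. Here it is a consequence.

**Corollary C.** *If $A$ is an augmented commutative $\mathbb Q$-algebra, the spectral sequence for $R=\bar A$ collapses at $E^2$.*

*Proof.* We use (1) and the isomorphism $H_N^{E_{n+1}}(\bar A)\cong HH^{[n+1]}_{N+n+1}(A;\mathbb Q)$ for $N\ge0$ [F3, LR].

The resolution $X$ lies in internal degrees divisible by $n$, so Theorem A describes the whole $E^2$-page. If $N=m+n(\ell-1)$ and $i=m-\ell+1$, then $i+(n+1)\ell=N+n+1$. By (1), the $E^2$-page is therefore isomorphic to the abutment in each total degree.

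A finitely generated $A$ has a resolution by finitely generated polynomial algebras [I, §4]. By Theorem A, its $E^2$-page is then finite dimensional in each total degree, so no differential can be nonzero. The general case follows because the spectral sequence commutes with filtered colimits in $A$. ∎
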